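\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[headings]{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\D}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\aug}{\mathfrak{a}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\et}{{\acute et}}
\newcommand{\tp}{{}^t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
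\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\rk}{rank}

\begin{document}
\title{$p$-divisible groups for unramified Galois covers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y\to X$ be an unramified Galois cover of curves in characteristic
$p$ with group $G$. For $G=\Z/p\Z$, Cais and Ulmer described $J_Y[p]$ as
a $G$-module and deduced restrictions on it. Over an algebraically closed
field we determine, for every finite group $G$ and every prime $p$,
exactly which polarized $p$-divisible groups with $G$ action occur as the
local-local part of $J_Y[p^\infty]$. Beyond the $G$-module structure there
are two obstructions: a parity condition at each symplectic representation
of $G$ and, for $p=2$, a quadratic form attached to each involution. It
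follows that exactly half of the Ekedahl--Oort types on the Cais--Ulmer
list for $p=2$ come from curves. Over a perfect field, we extend their
freeness theorem to all $G$ and remove its assumption that $X$ has a
rational point.
\end{abstract}

\maketitle

\section{Introduction}
Fix a perfect field $k$ of characteristic $p>0$, with ring of Witt vectors
$W$, and a finite group $G$. By a \emph{$G$-cover} we mean an unramified
Galois cover $\pi:Y\to X$ with group $G$, where $X$ and $Y$ are smooth,
proper, geometrically connected curves over $k$. Write $g_X$ for the genus
of $X$ and $J_X$, $J_Y$ for the Jacobians. The group $G$ acts on the
\'etale, multiplicative, and local-local parts of $J_Y[p^\infty]$, which
we mark with the subscripts $\et$, $m$, and $ll$.

For $G=\Z/p\Z$, Cais and Ulmer \cite[Theorems~1.2 and 1.5]{CU} proved that
$J_Y[p]_{ll}$ is $G$-free and that, if $X$ has a $k$-rational point,
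$J_Y[p]$ is a subquotient of a $G$-free group scheme with graded pieces
$J_X[p]$. They used freeness to restrict the isomorphism type of $J_Y[p]$.
Our goal is to find all of the restrictions on the local-local part, for
every $G$ and $p$, and for the whole $p$-divisible group.

\subsection*{Freeness without a rational point}
We begin with the structure theorem. Let $\aug\subset\Z_p[G]$ be the
augmentation ideal.

\begin{thm}\label{thm:free}
For every $G$-cover over $k$ there is a self-dual $p$-divisible group
$\HH$ over $k$ with an action of $G$ such that:
\begin{enumerate}
\item The Dieudonn\'e module of $\HH$ is free of rank $2g_X$ over $W[G]$.
\item $\HH/\aug\HH\cong J_X[p^\infty]$.
\item $\HH_{ll}\cong J_Y[p^\infty]_{ll}$, and there is an exact sequence
\[0\to J_Y[p^\infty]_\et\to\HH_\et\to(\Q_p/\Z_p)[G]\to\Q_p/\Z_p\to0,\]
whose dual describes $\HH_m$.
\end{enumerate}
\end{thm}

Taking $G=\Z/p\Z$ and passing to $\HH[p]$ gives \cite[Theorem~1.5]{CU}
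with no hypothesis on $X(k)$; the split $G$-torsor plays the role of the
fiber over the rational point. Like the group scheme there, $\HH$ depends
on a choice. For $p$-groups, Cais \cite{Cais} proved freeness over $W[G]$
in towers, using generalized Jacobians whose modulus lies over a closed
point of $X$. Garnek \cite{Garnek} has studied the $W[G]$-module
underlying crystalline cohomology when $G$ has cyclic Sylow $p$-subgroups.

\subsection*{The local-local parts that occur}
For the rest of the introduction, $k$ is algebraically closed. Let
$\sigma$ be the Frobenius of $W$. A \emph{polarized $G$-module} is a
Dieudonn\'e module $M$, free of finite rank over $W$, with an action of
$G$ and a perfect, alternating, $G$-invariant pairing satisfying
$\la Fx,y\ra=\la x,Vy\ra^\sigma$. Put $\Mb=M/pM$. The example of interest
is
\[M_Y:=H^1_{crys}(Y/W)_{ll},\]
the Dieudonn\'e module of $J_Y[p^\infty]_{ll}$. Its reduction is
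$H^1_{dR}(Y)_{ll}$, the Dieudonn\'e module of $J_Y[p]_{ll}$.

\begin{defn}
A simple $k[G]$-module is \emph{symplectic} if it carries a non-zero
$G$-invariant alternating form. When $p=2$, a \emph{quadratic refinement}
of $\Mb$ assigns to each $\tau\in G$ of order $2$ a quadratic form
$q_\tau:\Mb\to k$ which vanishes on $F\Mb$ and on $V\Mb$, in such a way
that
\[q_\tau(x+y)=q_\tau(x)+q_\tau(y)+\la x,\tau y\ra
\quad\text{and}\quad q_{\gamma\tau\gamma^{-1}}(\gamma x)=q_\tau(x)\]
for all $x,y\in\Mb$ and $\gamma\in G$.
\end{defn}

Here is our main result.

\begin{thm}\label{thm:main}
Let $G$ be any finite group and $p$ any prime. A local-local polarized
$G$-module $M$ is isomorphic to $M_Y$ for some $G$-cover $Y\to X$ if and
only if:
\begin{enumerate}
\item the $k[G]$-module $V\Mb$ is projective and is defined over $\Fp$;
\item $\dim_k\Hom_G(S,F\Mb\cap V\Mb)$ is even for every symplectic simple
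$k[G]$-module $S$;
\item if $p=2$, then $\Mb$ has a quadratic refinement.
\end{enumerate}
In that case $X$ may be taken to have any genus $g\ge g_0$, where $g_0$
depends only on $k$, $G$, and the rank of $M$. The same three conditions
characterize the modules $H^1_{dR}(Y)_{ll}$ among polarized local-local
$BT_1$ modules with $G$ action.
\end{thm}

For $G=\Z/p\Z$, condition (1) is the freeness found in \cite{CU}.
Conditions (2) and (3) appear to be new, and neither can be omitted. For
(3) this is shown by Theorem~\ref{thm:p=2} below. For (2), let $p$ be odd,
let $G$ be the quaternion group of order $8$, and tensor its irreducible
representation of rank $2$ over $\Z_p$ with the Dieudonn\'e module that
has basis $x$, $Fx=Vx$ and the hyperbolic symmetric pairing.

Pries and Ulmer \cite{PU2} showed that every $BT_1$ group scheme is a
direct factor of the $p$-torsion of a Jacobian. Theorem~\ref{thm:main}
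prescribes the entire local-local part, together with its polarization and
$G$ action. It does not say what happens in a given small genus, and our
proof gives no explicit value of $g_0$.

\subsection*{Covers of degree $p$}
Let $G=\Z/p\Z$, and take $J_X[p]_{ll}$ as given. When $p=2$ and
$J_X[2]_{ll}$ is superspecial of order $2^{2h}$, Cais and Ulmer
\cite[Theorem~1.11]{CU} reduce the possible Ekedahl--Oort types of
$J_Y[2]_{ll}$ to a list of $2^h$, and they show that each is attained by a
module satisfying their axioms. Exactly half are attained by curves.

\begin{thm}\label{thm:p=2}
Let $p=2$, let $h\ge1$, and let $E$ be a supersingular elliptic curve. An
Ekedahl--Oort type $[\psi_1,\dots,\psi_{2h}]$ is that of $J_Y[2]_{ll}$ for
some unramified double cover $Y\to X$ with $J_X[2]_{ll}\cong E[2]^h$ if
and only if $\psi_h=0$ and $\psi_{2h}$ is even.
\end{thm}

The $a$-numbers satisfy $a_X\le a_Y\le pa_X$ \cite[\S6E]{BC}, and
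\cite[Theorem~1.10]{CU} gives parity restrictions when $p>2$ and
$J_X[p]_{ll}$ is superspecial. We find the exact set of values for every
$J_X[p]_{ll}$.

\begin{thm}\label{thm:a}
Fix a polarized local-local $BT_1$ group scheme with $a$-number $a$, and
consider the $\Z/p\Z$-covers for which $J_X[p]_{ll}$ is isomorphic to it.
The values taken by $a_Y$ are the even integers in $[a,pa]$ and, if $p>2$,
also the odd integers in $[a+p-1,pa]$.
\end{thm}

\subsection*{Outline of the paper}
In Section~\ref{s:coords} we show that a module satisfying (1--3) is
described by a pair of matrices, one of which is ``even.''
Section~\ref{s:dR} proves that (1--3) are necessary, and
Section~\ref{s:free} proves Theorem~\ref{thm:free}. In
Section~\ref{s:deform} we reach every even pair, to any given $p$-adic
precision, by deforming a superspecial module of large rank. In
Section~\ref{s:covers} we construct covers along which all such
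deformations can be followed. Theorem~\ref{thm:main} is deduced in
Section~\ref{s:proof}, and Theorems~\ref{thm:p=2} and \ref{thm:a} in
Section~\ref{s:apps}.

\subsection*{Standing notation}
Outside Section~\ref{s:free}, $k$ is algebraically closed. The letter
$\tau$ always denotes an element of $G$ of order $2$, and $\CC$ is the
Cartier operator. We write $I_N$ for the free $G$-set
$G\times\{1,\dots,N\}$. Isomorphisms of polarized $G$-modules, or of their
reductions modulo $p^m$, respect $F$, $V$, $G$, and the pairing.

\section{Coordinates on polarized $G$-modules}\label{s:coords}
The coordinates below are a variant of the displays of Dieudonn\'e theory;
compare \cite[Proposition~8.5]{CU}.

Let $I=I_N$. A family $x=(x_i)_{i\in I}$ in a $G$-module, viewed as a
column, is \emph{equivariant} if $\gamma x_i=x_{\gamma i}$. An $I\times I$
matrix $c$ is \emph{invariant} if $c_{\gamma i,\gamma j}=c_{ij}$. A
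symmetric invariant matrix $T$ is \emph{even} if all entries
$T_{i,\tau i}$ are divisible by $2$; this is no condition for odd $p$. If
$c$ is invariant and $T$ is even, then $c+\tp c$ and $cT\,\tp c$ are even.

For $i\ne j$, the pairs $(i,j)$ and $(j,i)$ lie in one $G$-orbit only when
$j=\tau i$ for some $\tau$. Hence:
\begin{itemize}
\item[$(*)$] An invariant alternating matrix whose $(i,\tau i)$ entries
all vanish has the form $c-\tp c$ with $c$ invariant, and the entries
$c_{i,\tau i}$ may be prescribed subject only to invariance.
\end{itemize}

A \emph{frame} of a module with an invariant alternating pairing is a
basis consisting of two equivariant families $x,\ell$ with
$\la x_i,x_j\ra=\la\ell_i,\ell_j\ra=0$ and $\la x_i,\ell_j\ra=\delta_{ij}$.
In characteristic $2$, if $q_\tau$ is a quadratic form with polar form
$\la\cdot,\tau\cdot\ra$ that vanishes on the $x_i$ and $\ell_i$, then for
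any symmetric invariant $T$,
\begin{equation}\label{eq:even}
q_\tau\bigl((\ell-Tx)_i\bigr)=q_\tau\bigl((x+T\ell)_i\bigr)=T_{i,\tau i}.
\end{equation}

A \emph{pair} $(B,T)$ consists of an invertible invariant matrix $B$ and a
symmetric invariant matrix $T$. It is \emph{even} if $T$ is. Given a pair
over $W$, let $M(B,T)$ be the module with frame $(x,\ell)$ on which $F$ is
defined by
\begin{equation}\label{eq:display}
\ell=B\,Fx+Tx,\qquad F\ell=-p\,\tp Bx.
\end{equation}
One checks on the frame that $\la Fy,Fz\ra=p\la y,z\ra^\sigma$. So
$V=pF^{-1}$ is the adjoint of $F$, and $M(B,T)$ is a polarized $G$-module.
The second equation says that $\ell=-V(\tp Bx)$. Thus $M(B,T)$ is the
module over the Dieudonn\'e ring $W[F,V]$ with generators $x_i$ and
relations
\begin{equation}\label{eq:Phi}
\Phi x=0,\qquad\Phi=BF+V\,\tp B+T.
\end{equation}
(These relations suffice because the module they define is spanned over
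$W$ by the $x_i$ and $Fx_i$.) The change of frame $\ell\mapsto U\ell$,
$x\mapsto\tp U^{-1}x$ has the effect
\begin{equation}\label{eq:change}
(B,T)\mapsto(UB\,\tp U^\sigma,\ UT\,\tp U),\qquad\Phi\mapsto U\Phi\,\tp U.
\end{equation}

\begin{prop}\label{prop:coords}
A local-local polarized $G$-module $M$ of rank $2h$ that satisfies
conditions \textup{(1--3)} of Theorem~\ref{thm:main} is isomorphic to
$M(B,T)_{ll}$ for an even pair indexed by $I_h$. A polarized local-local
$BT_1$ module with $G$ action that satisfies them is the reduction of such
an $M(B,T)_{ll}$.
\end{prop}

\begin{proof}
By (1), there is a projective $\Z_p[G]$-module $Q$ such that
$V\Mb\oplus(Q\otimes k)$ is free of rank $h$. Add to $M$ the ordinary
module $(Q\oplus Q^\vee)\otimes W$, with $F=p\sigma$ on the first summand
and $F=\sigma$ on the second. For $p=2$ this module has the refinement
$q_\tau(y+y^\vee)=\la y,\tau y^\vee\ra$. So (2) and (3) persist, and now
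$L_1=V\Mb$ is free. So is $L_2=F\Mb$, which is a Frobenius twist of
$\Mb/L_1=L_1^\vee$. We show that the enlarged $M$ is some $M(B,T)$ with
$T$ even.

Choose an equivariant basis $\ell$ of $L_1$ and an equivariant family $x$
in $\Mb$ with $\la x_i,\ell_j\ra=\delta_{ij}$. We have
$\la x_i,\tau x_i\ra=0$: for $p$ odd because this equals its negative, and
for $p=2$ because a polar form is alternating. By $(*)$, replacing $x$ by
a suitable $x+c\ell$ makes $(x,\ell)$ a frame. For $p=2$ we take
$c_{i,\tau i}=q_\tau(x_i)$, so that every $q_\tau$ vanishes on the frame.
For an even matrix $C$, the span $P_C$ of $x+C\ell$ is then an isotropic
$G$-stable complement to $L_1$, and by \eqref{eq:even} every $q_\tau$
vanishes on it.

We claim that $P_C\cap L_2=0$ for some even $C$. In the coordinates of the
frame, $L_2$ is the image of an injection
$(\alpha,\beta):k^I\to k^I\oplus k^I$, where $\alpha$ and $\beta$ are
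invariant and $\tp\alpha\beta=\tp\beta\alpha$. Also
$L_1\cap L_2\cong\Ker\alpha$. We need $\beta-C\alpha$ to be injective,
that is, injective on $U_S=\Hom_G(S,k^I)$ for every simple $S$. These are
finitely many open conditions on the vector space of even matrices, so we
may treat one $S$ at a time. Note that $U_S\cong(S^\vee)^h$, that
transposition is the adjoint for the natural pairing of $U_S$ with
$U_{S^\vee}$, and that the invariant matrices surject onto
$\prod_S\End(U_S)$.

If $S\not\cong S^\vee$, then $C=c+\tp c$ can act arbitrarily on $U_S$.
Since $\alpha$ and $\beta$ have no common kernel, some $C$ works.

If $S\cong S^\vee$, then $U_S$ has a non-degenerate symmetric or
alternating form $(\cdot,\cdot)$. The identity
$\tp\alpha\beta=\tp\beta\alpha$ shows that $\beta$ maps $\Ker\alpha$ into
$(\im\alpha)^\perp$, and hence isomorphically onto it. Suppose that the
form $(u,Cv)$ is non-degenerate on $\im\alpha$. Then $C\alpha$ induces an
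isomorphism $U_S/\Ker\alpha\to U_S/(\im\alpha)^\perp$, so
$\beta-\lambda C\alpha$ is invertible on $U_S$ for almost all
$\lambda\in k$. It remains to find such a $C$. If $S$ is symplectic, the
matrices $c+\tp c$ give all alternating forms on $U_S$, and
$\dim\im\alpha$ is even by (2). If $S$ is not symplectic and $p$ is odd,
they give all symmetric forms. If $S$ is not symplectic and $p=2$, then
$v\mapsto\sqrt{(v,v)}$ is a non-zero invariant functional on $S$, so $S$
is trivial. The symmetric $h\times h$ matrices over $k$, acting on the
second factor of $I_h$, are then even and give all symmetric forms. This
proves the claim.

Next we lift $P_C$. Take equivariant lifts $x,\ell$ to $M$ of the frame
$(x+C\ell,\ell)$. As $W$ is torsion free, $\la x_i,\tau x_i\ra=0$. If the
matrix $\la x_i,x_j\ra$ is divisible by $p^r$, write it as $c-\tp c$ with
$p^r\mid c$. Replacing $x$ by $x+c\ell$ makes it divisible by $p^{r+1}$.
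In the limit we get an isotropic $W[G]$-free summand $P$ lifting $P_C$.

Since $P_C$ meets neither $\Ker V=L_2$ nor $L_1$, we have $M=P\oplus VP$,
and both summands are isotropic. Choose a frame $(x,\ell)$ adapted to this
decomposition, and define $B$ by $\ell=-V(\tp Bx)$. Adjointness of $F$ and
$V$ shows that $\ell-BFx$ is orthogonal to $P$, so it equals $Tx$ for some
$T$. This $T$ is symmetric because $FP$ is isotropic. For $p=2$ it is even
by \eqref{eq:even}, because $q_\tau$ vanishes on $P_C$, $L_1$, and $L_2$.

For a $BT_1$ module, omit the lifting of $P_C$, and lift the resulting even
pair from $k$ to $W$ instead.
\end{proof}

\begin{lemma}\label{lemma:finite}
There is an $m$, depending only on $k$, $G$, and $h$, such that polarized
$G$-modules of rank $2h$ which are isomorphic modulo $p^m$ are isomorphic.
\end{lemma}

\begin{proof}
Oort \cite[Proposition~1.6]{Oort} proves that for each $e$ there is an
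$m\ge e$ with the following property: for Dieudonn\'e modules $M,M'$ of
rank $2h$, every homomorphism $M/p^m\to M'/p^m$ agrees modulo $p^e$ with a
homomorphism $M\to M'$. Apply this with $e=v_p(|G|)+3$ to the given
isomorphism, and average the resulting homomorphism over $G$. We get an
equivariant $\phi:M\to M'$ such that the self-adjoint endomorphism
$c=\phi^*\phi$ is congruent to $1$ modulo $p^3$. The binomial series for
$c^{-1/2}$ converges, and $\phi c^{-1/2}$ is an isomorphism of polarized
$G$-modules.
\end{proof}

\section{Restrictions on de Rham cohomology}\label{s:dR}
Fix a $G$-cover $\pi:Y\to X$. Recall that $V\Mb_Y$ is the part of
$H^0(Y,\Omega^1_Y)$ on which $\CC$ is nilpotent, and that
$F\Mb_Y\cap V\Mb_Y$ is the kernel of $\CC$, the space of exact regular
differentials. For a finite-dimensional $k[G]$-module $S$, let
$\EE_S=\mathcal{H}om_G(S,\pi_*\OO_Y)$. This vector bundle on $X$ has rank
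$\dim S$, becomes trivial on $Y$, and is an exact functor of $S$. For any
bundle $\EE$ on $X$,
\begin{equation}\label{eq:descent}
\Hom_G\bigl(S,H^0(Y,\pi^*\EE)\bigr)=H^0(X,\EE\otimes\EE_S).
\end{equation}

The first restriction is essentially due to Nakajima \cite{Nakajima}.

\begin{prop}\label{prop:proj}
For $z\in X(k)$, the module $H^0(Y,\Omega^1_Y(\pi^{-1}z))$ is free of rank
$g_X$ over $k[G]$. Moreover, $M_Y$ satisfies condition \textup{(1)}.
\end{prop}

\begin{proof}
The bundle $\EE_S^\vee(-z)$ has no sections, as one sees on $Y$. So for
$\EE=\Omega^1_X(z)$, the functor \eqref{eq:descent} is exact in $S$ and
has dimension $g_X\dim S$. Our module is therefore injective with the same
socle as $k[G]^{g_X}$, hence free.

It is the direct sum of its $\CC$-nilpotent part and $Q\otimes k$, where
$Q$ is the $\Fp[G]$-module of vectors fixed by $\CC$. Nilpotent
differentials have no residues, so the first summand is $V\Mb_Y$. By the
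Noether--Deuring theorem, $Q$ is a direct summand of $\Fp[G]^{g_X}$. If
$Q'$ is a complement, then $V\Mb_Y\cong Q'\otimes k$ by Krull--Schmidt.
\end{proof}

The second is a parity statement in the style of Mumford \cite{Mumford};
see \cite{Ciurca} for Mumford's argument in characteristic $2$.

\begin{prop}\label{prop:parity}
$M_Y$ satisfies condition \textup{(2)}.
\end{prop}

\begin{proof}
Let $\mathcal B\subset\Fr_*\Omega^1_X$ be the bundle of locally exact
differentials. For $p$ odd, let $\EE=\mathcal B$ with Raynaud's pairing
$(df,df')\mapsto\CC(f\,df')$, which is alternating and perfect with values
in $\Omega^1_X$ \cite[\S4]{Raynaud}. For $p=2$, let $\EE=\Fr_*\mathcal B$
with the pairing $\CC^2(f\,df')$. It is alternating because
$\CC(f\,df)=df$. It is perfect because the local basis $du$, $d(u^3)$ has
pairing $du$. In both cases $H^0(Y,\pi^*\EE)$ is the space of exact regular
differentials on $Y$, with scalars twisted by a power of Frobenius. Such a
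twist permutes the symplectic modules. By \eqref{eq:descent}, it suffices
to show that $h^0(\EE\otimes\EE_S)$ is even for symplectic $S$.

The tensor product $b$ of the two alternating pairings is the polar form of
a unique quadratic form $\rho:\EE\otimes\EE_S\to\Omega^1_X$ vanishing on
pure tensors. Choose a Lagrangian subbundle $\mathcal L\subset\EE_S$ and
put $\mathcal W=\EE\otimes\mathcal L$. Then $\rho$ vanishes on
$\mathcal W$, and the quotient by $\mathcal W$ is
$\mathcal W^\vee\otimes\Omega^1_X$. By Serre duality, the connecting map
\[\partial:H^0(\mathcal W^\vee\otimes\Omega^1_X)\to H^1(\mathcal W)\]
is a bilinear form on its source. It is alternating: if $v_\alpha$ are
local lifts of a section, then
$b(v_\alpha-v_\beta,v_\beta)=\rho(v_\alpha)-\rho(v_\beta)$ is a
coboundary. Hence
\[h^0(\EE\otimes\EE_S)=h^0(\mathcal W)+h^1(\mathcal W)-\rk\partial
\equiv\chi(\mathcal W)\pmod2.\]
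Finally, $\chi(\EE)=0$ by Serre duality, so
$\chi(\mathcal W)=\rk\EE\cdot\deg\mathcal L$, and $\rk\EE$ is even.
\end{proof}

For the third, we use the Cousin resolution of the de Rham complex. A class
in $H^1_{dR}(Y)$ is represented by $c=(\omega,(f_y))$, where $\omega$ is a
rational differential, $(f_y)\in\bigoplus_yk(Y)/\OO_{Y,y}$, and
$\omega-df_y$ is regular at each $y$. The coboundaries are the $(df,(f))$.
Up to sign, the cup product is the sum over $y$ of the skew-symmetric terms
\[\la c,c'\ra_y=\Res_y(f_y\omega'-f'_y\omega-f_y\,df'_y).\]
If $p=2$, then $\la c,\tau c\ra_y=\la c,\tau c\ra_{\tau y}$, so we may take
one term from each orbit of $\tau$:
\[q_\tau(c):=\sum_{y\in Y(k)/\tau}\la c,\tau c\ra_y.\]
This is an analogue of Wall's self-intersection form in topology
\cite[Chapter~5]{Wall}.

\begin{prop}\label{prop:quad}
Let $p=2$.
\begin{enumerate}
\item The $q_\tau$ form a quadratic refinement of $H^1_{dR}(Y)$. In
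particular, $M_Y$ satisfies condition \textup{(3)}.
\item Let $\tilde Y\to\tilde X$ be a lift of the cover to $W$, and let
$\tilde\omega\in H^0(\tilde Y,\Omega^1)\subset H^1_{crys}(Y/W)$. Then
$q_\tau$ vanishes on the reduction of $F\tilde\omega/2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\la c',\tau c\ra_y=\la c,\tau c'\ra_{\tau y}$, the function
$q_\tau$ is a quadratic form on cocycles with polar form
$\la c,\tau c'\ra$. To see that it descends to cohomology, we must show
that it vanishes on $(df,(f))$, where its value is
$\sum_{y\in Y(k)/\tau}\Res_y(\tau f\cdot df)$. Choose $\theta\in k(Y)$ with
$\theta+\tau\theta=1$. The differential
$\tau f\cdot df+d(\theta f\cdot\tau f)$ has the same residues and is
$\tau$-invariant. It descends along the unramified map $Y\to Y/\tau$, and
the residue theorem on $Y/\tau$ gives the vanishing.

Equivariance is clear. The images of $V$ and $F$ are represented by
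cocycles of the form $(\omega,0)$ and $(0,(f_y^2))$, on which every local
term is zero.

(2) Choose lifts $\phi_\alpha$ of Frobenius on an affine open cover
$\{U_\alpha\}$ of the formal completion of $\tilde X$. They extend uniquely
to the preimages in $\tilde Y$ and commute with $G$. The class
$F\tilde\omega$ is represented by the differentials
$\phi_\alpha^*\tilde\omega$ together with the usual divided power
homotopies between them. Fix an index $0$. Let $y$ lie over
$z\in U_\alpha$, let $u$ be a local coordinate on $\tilde X$ at $z$, and
write $\tilde\omega=\tilde f\,du$ and $\phi_0(u)-\phi_\alpha(u)=2\tilde h$.
The homotopy between $\phi_0^*\tilde\omega$ and $\phi_\alpha^*\tilde\omega$
is
\[\sum_{n\ge1}\phi_\alpha\left(\frac{\partial_u^{n-1}\tilde f}{(n-1)!}
\right)\frac{(2\tilde h)^n}{n}.\]
The terms with $n\ge3$ are divisible by $4$. Dropping tildes for reductions
and writing $f'=\partial_uf$, we see that $F\tilde\omega/2$ reduces to a
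cocycle $c$ with
\[\omega=f^2\zeta,\qquad f_y=f_{\tau y}=f^2h+(f'h)^2,\]
where $\zeta$ is the reduction of $d\phi_0(u)/2$. Here $h$ and $\zeta$ come
from $X$, and $\CC\zeta=du$. Put $w=f\cdot\tau f$. Expanding and discarding
an exact differential gives
\[\la c,\tau c\ra_y=\Res_y\bigl((w'h)^2\zeta+w^2h\,dh\bigr).\]
The Cartier operator sends the differential on the right to
$w'h\,du+w\,dh=d(wh)$, so its residue is zero.
\end{proof}

\section{Proof of Theorem~\ref{thm:free}}\label{s:free}
Here $k$ is only assumed to be perfect. In place of a rational point we use
a section of a quotient of the fundamental group.

Let $\TT=\pi_1(Y_{\kbar})^{ab}\otimes\Z_p$, the Tate module of
$J_Y[p^\infty]_\et$. Let $\Delta\subset\Pi$ be the quotients of
$\pi_1(X_{\kbar})\subset\pi_1(X)$ by the kernel of
$\pi_1(Y_{\kbar})\to\TT$. Thus $\Delta$ is an extension of $G$ by $\TT$.
The image of $\pi_1(Y)$ in $\Pi$ is an extension of $\Gal(\kbar/k)$ by the
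pro-$p$ group $\TT$. It splits, because a field of characteristic $p$ has
$p$-cohomological dimension at most $1$ \cite[I.3.4 and II.2.2]{Serre}.
Through a splitting, $\Gal(\kbar/k)$ acts on $\Delta$ by conjugation. It
acts trivially on the quotient $G$, and in the usual way on $\TT$ and on
$\Delta^{ab}\otimes\Z_p$, the Tate module of $J_X[p^\infty]_\et$.

Let $A$ be the module of $\TT$-coinvariants of the augmentation ideal of
$\Z_p[[\Delta]]$. It has commuting actions of $G$ and $\Gal(\kbar/k)$. Its
standard properties \cite[\S5.6]{NSW} are an exact sequence
\begin{equation}\label{eq:crowell}
0\to\TT\to A\to\aug\to0,
\end{equation}
an isomorphism $A/\aug A=\Delta^{ab}\otimes\Z_p$, and, for each finite
$\Z_p[G]$-module $N$, an identification of $\Hom_G(A,N)$ with the group of
continuous cocycles $Z^1(\Delta,N)$. Any cocycle of $\pi_1(X_{\kbar})$ with
values in $N$ restricts to a homomorphism on $\pi_1(Y_{\kbar})$, so it
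factors through $\Delta$. The functor $Z^1(\pi_1(X_{\kbar}),N)$ is exact,
because $H^2(\pi_1(X_{\kbar}),N)\subset H^2_\et(X_{\kbar},N)=0$. Hence $A$
is projective over $\Z_p[G]$.

Let $\HH$ be the product of $\HH_\et=A\otimes\Q_p/\Z_p$, its dual, and
$J_Y[p^\infty]_{ll}$. Part (3) follows from \eqref{eq:crowell}.

Part (1) may be checked modulo $p$ and over $\kbar$. The image of $V$ there
is $V\Mb_Y\oplus(A\otimes\kbar)$, which is projective. By
\eqref{eq:crowell}, its composition factors are those of
$H^0(Y_{\kbar},\Omega^1)$ and of $\aug\otimes\kbar$. By the residue
sequence, these are the composition factors of the free module in
Proposition~\ref{prop:proj}. Projective $\kbar[G]$-modules are determined
by their composition factors, so the image of $V$ is free of rank $g_X$.
The quotient by it is its dual, and (1) follows.

Part (2) holds for $\HH_\et$ by the formula for $A/\aug A$. It follows for
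$\HH_m$ by duality, since the norm identifies $A/\aug A$ with $A^G$.
Finally, $\pi^*:M_X\to M_Y^G$ is an isomorphism after inverting $p$. It is
also injective modulo $p$: a non-zero Dieudonn\'e submodule of $\Mb_X$
meets $\Ker F\subset H^0(X,\Omega^1_X)$, where $\pi^*$ is injective. So it
is an isomorphism. \qed

\section{Deformations of superspecial modules}\label{s:deform}
Extend $\sigma$ to $\Lambda=W[[s]]$ by $\sigma(s)=s^p$, and let $K$ be an
algebraic closure of $k((s))$. Sending $s$ to its Teichm\"uller lift $[s]$
defines a Frobenius-compatible map $\Lambda\to W(K)$. For a pair over
$\Lambda$, we write $M(B,T)$ for the resulting module over $W(K)$.

\begin{prop}\label{prop:deform}
Given $h\ge0$ and $m\ge1$, there is an $N\ge2$, depending only on $h$, $m$,
and $|G|$, with the following property. Let $(B_0,T_0)$ be an even pair
over $W$ indexed by $I_h$, and let $(B_1,T_1)$ be a pair over $W$ indexed
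by $I_N$ with $T_1\equiv0\pmod p$. Then there is an even pair $(B^*,T^*)$
over $\Lambda$, reducing to $(B_1,T_1)$ modulo $s$, such that
$M(B^*,T^*)_{ll}$ and $M(B_0,T_0)_{ll}\otimes W(K)$ are isomorphic modulo
$p^m$.
\end{prop}

\begin{proof}
We work over an algebraic closure $K$ of $k((t))$ and choose $s\in K$ at
the end. Let $\D=W(K)[F,V]$ and $\m=(F,V)$. The quotient $\m^r/\m^{r+1}$
has $K$-basis $F^aV^b$ with $a+b=r$. Put
\[M'=\bigl(M(B_0,T_0)_{ll}\otimes W(K)\bigr)/p^m,\qquad
j=2mh|G|+1,\qquad n=2j.\]
Then $\m^jM'=0$, since $M'$ has length less than $j$.

Call $\sum p^i[a_i]\in W(K)$ \emph{small} if $a_0,\dots,a_{m-1}$ have
positive valuation. Sums of small elements are small. Starting from
$(B_1,T_1)$, we make two kinds of moves: we change frame as in
\eqref{eq:change}, or we add $([\epsilon]^{1+p}B',[\epsilon]^2T')$, where
$B'$ is invariant, $T'$ is even, and $\epsilon\in K^\times$. In the second
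kind of move we choose $\epsilon$ last, with valuation so large that the
added matrices are small in the original frame. In that frame, therefore,
we always have an even pair whose difference from $(B_1,T_1)$ is small.

\emph{Step 1.} For $J=I_d\subset I_N$ with complement $J^c$, say that
$\Phi$ has \emph{depth $r$ on $J$} if the block $\Phi_{J^cJ^c}$ is
invertible modulo $\m$ and the Schur complement
\[\Psi=\Phi_{JJ}-\Phi_{JJ^c}\Phi_{J^cJ^c}^{-1}\Phi_{J^cJ},\]
computed over $\D/\m^n$, has entries in $\m^r$. At the start $\Phi$ has
depth $1$ on $I_N$. We claim that for $r<n$, depth $r$ on $I_d$ can be
turned into depth $r+1$ on $I_{d'}$, provided that $d$ is large in terms of
$d'$, $r$, and $|G|$.

The matrix $\Psi$ is invariant. Modulo $\m^{r+1}$ it thus amounts to
$(r+1)|G|$ forms on $K^d$, each linear in the first variable and
semilinear for a power of Frobenius in the second. For large $d$ there is a
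subspace of dimension $d'$ on which they all vanish. Indeed, one may choose
its basis vectors in turn, each subject to a bounded number of homogeneous
polynomial equations. After a change of frame by an element of
$\mathrm{GL}_d(W(K))$, we may assume that the block of $\Psi$ on $I_{d'}$
has entries in $\m^{r+1}$. Now add $[\epsilon]^2$ to the diagonal entries
of $T$ indexed by $I_d\setminus I_{d'}$. The corresponding block of $\Psi$
becomes invertible. The new Schur complement differs from the block of
$\Psi$ on $I_{d'}$ by a matrix with entries in $\m^{2r}$. This proves the
claim.

For $N$ large we thus reach a pair of depth $n$ on $J=I_h$. Let $\MM_1$ be
its module. As a last move, add $([\epsilon]^{1+p}B_0,[\epsilon]^2T_0)$ to
the block on $J$, and let $\MM_2$ be the resulting module. By
\eqref{eq:change}, the added pair itself defines a module
$\MM_0\cong M(B_0,T_0)\otimes W(K)$.

\emph{Step 2.} Let $R=\D/(p^m,\m^n)$. Tensoring with $R$ kills \'etale and
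multiplicative parts, so $R\otimes_\D\MM_0=M'$. The relations
\eqref{eq:Phi} indexed by $J^c$ are the same for $\MM_1$ and $\MM_2$. Over
$R$ they express the $x_i$ with $i\in J^c$ in terms of the others. After
this elimination, the remaining relations are trivial for $\MM_1$ and are
those of $\MM_0$ for $\MM_2$. Hence
\[R\otimes_\D\MM_1=R^J\quad\text{and}\quad R\otimes_\D\MM_2=M'.\]
We obtain equivariant surjections $\phi_\nu:\MM_\nu/p^m\to M'$ for
$\nu=0,1,2$, with $\phi_1(x_i)=\phi_2(x_i)$ for all $i$ and
$\phi_0(x_i)=\phi_2(x_i)$ for $i\in J$.

Let $M''=(\MM_2)_{ll}/p^m$. Since $M''/\m^nM''=M'$ is killed by $\m^j$ and
$j<n$, Nakayama's lemma gives $\m^jM''=0$. So $\phi_2$ restricts to a
bijection $M''\to M'$.

\emph{Step 3.} We check that this bijection respects the pairings, that is,
$\phi_2\phi_2^*=1$, where $*$ denotes the adjoint. Since $T$ is symmetric,
the tensor in $M(B,T)^{\otimes2}$ dual to the pairing is
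\[\sum_i(x_i\otimes\ell_i-\ell_i\otimes x_i)
=\sum_{i,i'}B_{ii'}(x_i\otimes Fx_{i'}-Fx_{i'}\otimes x_i).\]
The right side is additive in $B$. Taking images in $M'\otimes M'$ gives
\[\phi_2\phi_2^*=\phi_1\phi_1^*+\phi_0\phi_0^*=\phi_1\phi_1^*+1.\]
The map $\phi_1\phi_1^*$ is a composite of $\D$-linear maps
$M'\to R^J\to M'$. Grade $R$ by $\deg F=1$ and $\deg V=-1$. For $i\ge0$,
the element $cF^i$ vanishes in $R$ exactly when $v_p(c)\ge m$ or
$2v_p(c)+i\ge n$, and likewise for $cV^i$. It follows that an element of
$R$ killed by $F^j$ and $V^j$ lies in $\m^{n-j}R=\m^jR$. So the image of
$M'$ lies in $\m^jR^J$, and $\phi_1\phi_1^*=0$.

\emph{Step 4.} In the original frame, the pair of $\MM_2$ is $(B_1,T_1)$
plus small matrices. Modulo $p^m$, their entries involve finitely many
Teichm\"uller digits $a$, all lying in $zk[[z]]$ for some finite extension
$k((z))$ of $k((t))$. Put $s=z^{1/p^m}$. Then $a=b^{p^m}$ with
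$b\in sk[[s]]$, and $[a]\equiv\tilde b^{p^m}\pmod{p^m}$ for any lift
$\tilde b\in s\Lambda$. So the pair is congruent modulo $p^m$ to the image
of a pair $(B^*,T^*)$ over $\Lambda$ that reduces to $(B_1,T_1)$. The pair
$(B^*,T^*)$ is even because $\Lambda/p\to K$ is injective.
\end{proof}

\section{Covers with superspecial local-local part}\label{s:covers}
We first construct covers whose exact differentials satisfy no quadratic
relation. The computation at the nodes is an algebraic form of the
classical variational formulas for degenerating Riemann surfaces
\cite[Chapter~III]{Fay}.

\begin{prop}\label{prop:seed}
Let $N\ge2$. For every sufficiently large $g$ there is a $G$-cover $Y\to X$
over an algebraically closed extension of $k$, with $g_X=g$, such that
$V\Mb_Y$ has an equivariant basis $(\omega_i)_{i\in I_N}$ of exact
differentials whose products $\omega_i\omega_j$, indexed by unordered pairs
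with $i=j$ allowed, are linearly independent.
\end{prop}

\begin{proof}
Let $d=|I_N|$, and let $E_i$ ($i\in I_N$) be copies of a supersingular
elliptic curve $E$, permuted by $G$. An \emph{edge} $(i,j,P,Q)$, with
$i\ne j$ and $P,Q\in E(k)$, is the instruction to glue $P\in E_{\gamma i}$
to $Q\in E_{\gamma j}$ for every $\gamma\in G$. Fix a sequence of edges
$e_1,e_2,\dots$ in which every $(i,j)$ occurs infinitely often and no point
of $E$ occurs twice. A finite set $\Gamma$ of these edges is \emph{full} if
every $(i,j)$ occurs in it. A full set defines a connected nodal curve
$Y_\Gamma$ with a free $G$ action. The quotient $X_\Gamma$ is stable of
genus $|\Gamma|+1$.

Let $D_\Gamma$ be the spectrum of the universal deformation ring of
$X_\Gamma$ over $k$, and let $t_e$ be the parameter that smooths the node
$e$. The cover extends uniquely over $D_\Gamma$. Frobenius is zero on the
quotient $\bigoplus H^1(E_i,\OO)$ of $H^1(Y_\Gamma,\OO)$ and bijective on
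the kernel. So the Hasse--Witt matrix of the covering curve has corank $d$
at the closed point. The locus $Z_\Gamma\subset D_\Gamma$ where it has
corank $d$ is cut out by $d^2$ equations, so its codimension $c(\Gamma)$ is
at most $d^2$.

Suppose that $\Gamma-e$ is full. The divisor $t_e=0$ is the deformation
space of $X_{\Gamma-e}$ with two marked points, so it is formally smooth
over $D_{\Gamma-e}$. Separating nodes does not change the corank. Hence
$Z_\Gamma\cap\{t_e=0\}$ is the preimage of $Z_{\Gamma-e}$, and it has
codimension $c(\Gamma-e)+1$ in $D_\Gamma$. By Krull's theorem,
$c(\Gamma-e)\le c(\Gamma)$. If equality holds, then no component of
$Z_\Gamma$ of maximal dimension lies in $t_e=0$.

The maximum of $c$ over full subsets of $\{e_n,e_{n+1},\dots\}$ is a
non-increasing function of $n$. After discarding finitely many edges, we
may assume that it is a constant $c^*$. There are then disjoint full sets
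$\Gamma_1$ and $\Gamma_2$ with $c(\Gamma_1)=c(\Gamma_2)=c^*$. For any large
$g$, choose $\Gamma\supset\Gamma_1\cup\Gamma_2$ with $g-1$ elements. Every
$\Gamma-e$ contains $\Gamma_1$ or $\Gamma_2$, so
$c(\Gamma-e)=c(\Gamma)=c^*$. Thus there is an arc
$\operatorname{Spec}k[[s]]\to Z_\Gamma$ through the closed point along
which no $t_e$ vanishes identically. Let $\mathcal Y\to\mathcal X$ be the
cover over this arc, and let $Y\to X$ be its geometric generic fiber, a
$G$-cover of smooth curves.

The curve $Y$ has $a$-number $d$, and its $p$-rank is at least $g_Y-d$ by
semicontinuity. So $V\Mb_Y$ has dimension $d$ and consists of exact
differentials. The Hasse--Witt map has constant rank along the arc. The
annihilator of its image is therefore a direct summand of
$H^0(\mathcal Y,\omega_{\mathcal Y/k[[s]]})$, whose generic fiber is the
space of exact differentials and whose special fiber is
$\bigoplus H^0(E_i,\Omega^1)$. Choose an equivariant basis $\omega_i$ of it
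such that $\omega_i$ reduces to a generator of $H^0(E_i,\Omega^1)$.

Suppose that $\sum c_{ij}\omega_i\omega_j=0$ with $c_{ij}\in k[[s]]$. It
suffices to show that $s$ divides every $c_{ij}$. Restriction to $E_i$
shows this for $c_{ii}$. For $i\ne j$, take a node joining $E_i$ to $E_j$.
Its complete local ring is $k[[s,u,v]]/(uv-t)$ with $0\ne t\in sk[[s]]$,
where $u$ is a coordinate on $E_i$. Write $\omega_l=f_l\,du/u$ with
\[f_l=a_{l,0}+\sum_{n\ge1}(a_{l,n}u^n+b_{l,n}v^n),\qquad
a_{l,n},b_{l,n}\in k[[s]].\]
Under $v=t/u$, the constant term $a_{l,0}$ is the residue in $u$ of
$\omega_l$ over $k((u))((s))$. It is zero because $\omega_l$ is exact. The
constant term of $f_lf_{l'}$ is thus
\[\sum_{n\ge1}t^n(a_{l,n}b_{l',n}+a_{l',n}b_{l,n}).\]
Now $a_{l,1}$ is a unit exactly when $l=i$, and $b_{l,1}$ is a unit exactly
when $l=j$. Take the constant term of the relation, divide by $t$, and
reduce modulo $s$. This gives $s\mid c_{ij}$.
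\end{proof}

\begin{prop}\label{prop:versal}
Let $Y\to X$ be a $G$-cover over $k$ with $g_X\ge2$ and with the property
in Proposition~\ref{prop:seed}. There is a pair $(B_1,T_1)$ over $W$,
indexed by $I_N$ and with $T_1\equiv0\pmod p$, such that the following
holds. For every even pair $(B^*,T^*)$ over $\Lambda$ that reduces to it,
there is a $G$-cover $Y'\to X'$ over $K$ with $g_{X'}=g_X$ and
$M_{Y'}\cong M(B^*,T^*)_{ll}$.
\end{prop}

\begin{proof}
Write the universal deformation ring of $X$ as $W[[t_1,\dots,t_{3g_X-3}]]$.
The cover extends uniquely over it. Let $\tilde Y\to\tilde X$ be the fiber
at $t=0$. A \emph{family} is the cover $\mathcal Y\to\mathcal X$ over
$\Lambda$ obtained by giving the $t_\nu$ values in $s\Lambda$.

\emph{Step 1: the pair of a family.} Let $H=H^1_{dR}(\mathcal Y/\Lambda)$,
with its crystalline Frobenius $F$. Each $F$-fixed vector in $H/sH$ has a
unique $F$-fixed lift, namely the $s$-adic limit of $F^r$ applied to any
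lift. These lifts span an isotropic $G$-stable direct summand $H_0$. Put
\[\MM=H_0^\perp/H_0\quad\text{and}\quad
L=H^0(\mathcal Y,\Omega^1)\cap H_0^\perp.\]
Then $\MM/s\MM=M_Y$. If $Y'$ is the fiber of $\mathcal Y$ over $K$, then
$M_{Y'}=(\MM\otimes W(K))_{ll}$, since we have removed only an \'etale
submodule and a multiplicative quotient.

The map $H^0(\mathcal Y,\Omega^1)\to H_0^\vee$ is surjective, as one sees
modulo $(p,s)$. So $L$ maps isomorphically onto a Lagrangian summand of
$\MM$ lifting $V\Mb_Y$. Choose an equivariant basis $\ell$ of $L$ lifting
$(\omega_i)$, and fix its reduction $(\tilde\omega_i)$ modulo $s$ once and
for all. The elements $F\ell_i$ are divisible by $p$. Let $P$ be the span
of the $F\ell_i/p$; it is isotropic. Modulo $(p,s)$, the operator $V$ maps
$P$ isomorphically onto $V\Mb_Y$. Also $\Ker V=V\Mb_Y$, because the
$\omega_i$ are exact. Hence $\MM=P\oplus L$.

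Complete $\ell$ to a frame $(x,\ell)$ with $x_i\in P$. As at the end of the
proof of Proposition~\ref{prop:coords}, the equations \eqref{eq:display}
hold for a unique pair $(B,T)$ over $\Lambda$. Its reduction $(B_1,T_1)$
modulo $s$ does not depend on the family, and $T_1\equiv0\pmod p$ because
$F\Mb_Y=V\Mb_Y$.

We claim that $T$ is even. Let $p=2$. The form $q_\tau$ on $H^1_{dR}(Y')$
vanishes on the $G$-stable space $H_0\otimes K$, which lies in the image of
$F$. So it induces a form on $\MM\otimes K$. Apply
Proposition~\ref{prop:quad} to the lift $\mathcal Y\otimes W(K)$. By part
(1), the form vanishes on $\ell$ and on $\ell-Tx=BFx$. By part (2), it
vanishes on $x$. The claim now follows from \eqref{eq:even}.

\emph{Step 2: varying the family.} Let $n\ge1$, and change the $t_\nu$ by
$s^n\xi$, where $\xi\in W^{3g_X-3}=H^1(\tilde X,(\Omega^1)^\vee)$. The two
families agree modulo $s^n$. The ring $\Lambda/s^{n+1}$ has no $p$-torsion
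and its ideal $(p,s^n)$ has divided powers, so crystalline cohomology
\cite{BO} identifies the two modules $H/s^{n+1}H$, compatibly with $F$,
$G$, and the pairing. The identification is given by the Gauss--Manin
connection. The two Hodge filtrations therefore differ by $s^n$ times cup
product with $\pi^*\xi$, up to sign \cite[\S1.4]{Katz}. So modulo $s^{n+1}$
the new $L$ has basis
\[\ell+s^n\kappa x,\qquad
\kappa_{ij}=\pm\bigl(\xi,\operatorname{Tr}_\pi
(\tilde\omega_i\tilde\omega_j)\bigr),\]
where the pairing is Serre duality on $\tilde X$. Since
$\sigma(s^n)\equiv0\pmod{s^{n+1}}$, the family $F\ell$ is unchanged modulo
$s^{n+1}$, and hence so are $x$ and $B$. By \eqref{eq:display}, $T$ is
replaced by $T+s^n\kappa$.

Every even matrix over $W$ occurs as $\kappa$. Indeed, for a $G$-orbit $o$
of unordered pairs, let
$\eta_o=\sum_{\{i,j\}\in o}\tilde\omega_i\tilde\omega_j$. These are
quadratic differentials on $\tilde X$, and by hypothesis they are linearly
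independent modulo $p$. So the values $(\xi,\eta_o)\in W$ may be chosen
freely. If $\{i,j\}\in o$, then
$\operatorname{Tr}_\pi(\tilde\omega_i\tilde\omega_j)$ is $2\eta_o$ when
$j=\tau i$ for some $\tau$, and is $\eta_o$ otherwise.

\emph{Step 3: approximation.} Suppose that a family and a basis $\ell$ give
$(B,T)\equiv(B^*,T^*)\pmod{s^n}$, as they all do for $n=1$. By
\eqref{eq:change}, the change of frame $U=1+s^nU'$ adds $s^nU'B$ to $B$
modulo $s^{n+1}$. So we may assume that $B\equiv B^*\pmod{s^{n+1}}$. Both
$T$ and $T^*$ are even, so the coefficient of $s^n$ in $T^*-T$ is even. By
Step 2 we may change the family at order $n$ to remove it. The families and
bases converge $s$-adically, and in the limit $(B,T)=(B^*,T^*)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}
The three conditions are necessary by Propositions~\ref{prop:proj},
\ref{prop:parity}, and \ref{prop:quad}. By Proposition~\ref{prop:coords},
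the converse and its $BT_1$ version both follow from the next statement.

\begin{thm}\label{thm:even}
There is a $g_0$, depending only on $k$, $G$, and $h$, such that for every
even pair $(B_0,T_0)$ over $W$ indexed by $I_h$ and every $g\ge g_0$, some
$G$-cover over $k$ has $g_X=g$ and $M_Y\cong M(B_0,T_0)_{ll}$.
\end{thm}

\begin{proof}
Let $M=M(B_0,T_0)_{ll}$. Choose $m$ as in Lemma~\ref{lemma:finite} for all
ranks up to $2h|G|$, then $N$ as in Proposition~\ref{prop:deform}, and then
$g_0$ as in Proposition~\ref{prop:seed}. For $g\ge g_0$, take the cover
given by Proposition~\ref{prop:seed}, and apply
Propositions~\ref{prop:deform} and \ref{prop:versal} over its ground field.
We obtain a $G$-cover $Y'\to X'$ over an algebraically closed field
$K\supset k$, with $g_{X'}=g$, such that $M_{Y'}$ and $M\otimes W(K)$ are
isomorphic modulo $p^m$.

Let $\mathcal G$ be the $p$-divisible group over $k$ attached to $M$. The
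isomorphism amounts to an equivariant homomorphism
$\iota:\mathcal G[p^m]_K\to J_{Y'}[p^m]$ which preserves the pairings and
has image the local-local part. Spread out the cover and $\iota$ over a
finitely generated $k$-subalgebra of $K$, chosen so that the fibers are
$G$-covers of constant $p$-rank. Specialize at a $k$-point to get a cover
$Y\to X$. The specialization of $\iota$ still preserves the pairings, so it
is injective. By comparing orders, its image is $J_Y[p^m]_{ll}$. Thus $M_Y$
and $M$ are isomorphic modulo $p^m$, and Lemma~\ref{lemma:finite} gives
$M_Y\cong M$.
\end{proof}

\section{Applications to covers of degree $p$}\label{s:apps}
Let $G=\Z/p\Z$ with generator $\gamma$, and put $\delta=\gamma-1$.
Invariant matrices over $k$ are the same as matrices over
$k[G]=k[\delta]/(\delta^p)$. The symmetric ones are those which are
hermitian for $\gamma\mapsto\gamma^{-1}$. We have shown that the modules
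$\Mb_Y$ are exactly the local-local parts of the reductions $\Mb(B,T)$ with
$T$ even. By \eqref{eq:display},
\[a_Y=\dim_k\Ker T.\]
Also $\Mb_X\cong\Mb_Y/\delta\Mb_Y$ \cite[Proposition~8.1]{CU}. So $\Mb_X$
is obtained in the same way from $(B,T)$ modulo $\delta$, a pair for the
trivial group.

\begin{proof}[Proof of Theorem~\ref{thm:a}]
After a change of frame, an even $T$ over $k[G]$ is the direct sum of an
invertible block and an even matrix $D$ of size $a_X$ that is divisible by
$\delta$. Conversely, Proposition~\ref{prop:coords} for the trivial group
describes the given group scheme by a pair over $k$. We may assume that its
symmetric matrix is the sum of an invertible block and a zero block of size
$a$, and we may replace the zero block by any such $D$. So the values of
$a_Y$ are the numbers $\dim_k\Ker D$.

If $p=2$, then $D=\delta D_1$ with $D_1$ a symmetric matrix over $k$, and
$D$ is even exactly when $D_1$ is alternating. The result follows from
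$\dim_k\Ker D=2a-\rk D_1$.

Let $p>2$. The element $\varpi=\gamma-\gamma^{-1}$ generates $(\delta)$ and
changes sign under the involution. If $D\ne0$, write $D=\varpi^eD'$ with
$e$ maximal. Modulo $\varpi$, the matrix $D'$ is symmetric for $e$ even and
alternating for $e$ odd. We may split off a block which is $\varpi^e$ times
an invertible matrix, of even size if $e$ is odd, and repeat. Thus
$\dim_k\Ker D=e_1+\dots+e_a$, where $1\le e_i\le p$ and each odd value less
than $p$ occurs an even number of times. If the sum is odd, then some $e_i$
equals $p$, so the sum is at least $a+p-1$.

Conversely, the blocks $(\varpi^e)$ with $e\in\{2,4,\dots,p-1,p\}$ and the
blocks
\[\begin{pmatrix}0&\varpi^e\\(-\varpi)^e&0\end{pmatrix},
\qquad 1\le e\le p,\]
give all the asserted values for $a=1$ and $a=2$. Adding a block of the
second kind passes from $a$ to $a+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p=2}]
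We have $\psi_h=0$ by \cite[Theorem~1.11]{CU}, and $\psi_{2h}=2h-a_Y$ is
even by Theorem~\ref{thm:a}. There are $2^{h-1}$ such types, so it suffices
to exhibit $2^{h-1}$ non-isomorphic $BT_1$ modules that occur.

Let $\theta$ be a permutation of $\{1,\dots,h\}$, viewed as the matrix with
$(\theta y)_i=y_{\theta i}$. Write $(q)$ for the operation of raising all
entries to the $q$-th power. By Lang's theorem, $\theta=U^{-1}U^{(4)}$ for
some $U\in\mathrm{GL}_h(k)$. Then $B=U^{-1}(\tp U^{-1})^{(2)}$ satisfies
\[B(\tp B^{-1})^{(2)}=\theta=(\tp B^{-1})^{(1/2)}B.\]
Let $\mu$ be a fixed-point-free involution of a subset
$A\subset\{1,\dots,h\}$. Let $D_1$ be the alternating matrix whose non-zero
entries are $1$'s in the positions $(i,\mu i)$. The pair $(B,\delta D_1)$
is even, and its module is superspecial modulo $\delta$, so it occurs.

Let $x_1,\dots,x_h$ be the generators over $k[G]$, and put $y=\tp Bx$ and
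$z=\delta x$. The relations \eqref{eq:Phi} become
\[Vz_i=Fz_{\theta i},\qquad Vy_i+Fy_{\theta i}=
\begin{cases}z_{\mu i}&\text{if $i\in A$,}\\
0&\text{if $i\notin A$.}\end{cases}\]
Eliminate $z_i$ for $i\in A$, using $Vz_i=V^2y_{\mu i}$ and
$Fz_i=F^2y_{\theta\mu i}$. The remaining generators fall into cycles in
which consecutive generators $w,w'$ satisfy $V^bw=F^cw'$ with
$b,c\in\{1,2\}$. This is the standard presentation of a $BT_1$ module by
cyclic words. By Kraft's classification \cite[\S3]{PU1}, the module
determines the multiset of periodic sequences of exponents read off by
starting from each generator.

For $i\in A$, let $r(i)$ be the least positive integer with
$\theta^{r(i)}i\in A$, and put $\rho(i)=\mu\theta^{r(i)}i$. The generators
on which $F^2$ appears are the $y_{\theta i}$ with $i\in A$. Starting from
$y_{\theta i}$, a cycle passes through $r(i)$ of the $y$'s, with $V^2$
appearing on the last. It then passes through $r(\rho i)-1$ of the $z$'s
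and reaches $y_{\theta\rho^2i}$. So the module determines the multiset of
sequences
\[\bigl(r(i),r(\rho i),r(\rho^2i),\dots\bigr),\qquad i\in A.\]

Any permutation $\rho$ of a set $A$ of even size, with any positive labels
$r(i)$ of sum at most $h$, arises in this way. Indeed, choose $\mu$, and
then choose $\theta$ with first return map $\mu\rho$ and return times $r$.
We thus get a different module for each multiset of primitive cyclic
sequences of positive integers with an even number of terms in all and with
total sum at most $h$. By Lyndon factorization
\cite[Theorem~5.1.5]{Lothaire}, these multisets correspond to finite
sequences of positive integers of even length and sum at most $h$. Taking
partial sums identifies the latter with the $2^{h-1}$ subsets of
$\{1,\dots,h\}$ of even size.
\end{proof}

\end{document}
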